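\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\alp}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ome}{\omega}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\norm}{\Vert}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\newcommand{\done}{\hfill$\Box$\medskip}
\title{SHORT PROOFS OF\\ SEMIGROUP GROWTH BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The resolvent norms of a non-self-adjoint operator $A$ are often
easier to compute than the norms of $T_t=\rme^{At}$, and one would
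like to know what the former say about the latter. The main result
of Davies, \cite{dav}, answers this question in two parts. A single
large resolvent norm forces a lower bound on the log-concave
envelope of $\norm T_t\norm$, \cite[Th.~4]{dav}. There is no
corresponding upper bound: an operator on a reflexive Banach space
may satisfy the Hille-Yosida estimate to within a factor $1+\eps$
and generate no semigroup at all, \cite[Th.~29]{dav}. (We use the
numbering of the arXiv version.)

Both parts have close relatives in numerical analysis. Lower bounds
on transient growth are surveyed in \cite{TE}. Examples which limit
the scope of the Kreiss matrix theorem may be found in
\cite{MS,kraai,STW}, and infinite-dimensional ones in
\cite{shields,nev,EZ}. For powers of Hilbert space operators, Kreiss
constants close to $1$ were studied by McCarthy and recently by
Chalmoukis, Tsikalas and Yakubovich; see \cite{CTY}.

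Our purpose is to prove both parts, in their full generality, by
simpler means. In Section~2 the Legendre transform of \cite{dav} is
replaced by one tangent line. In Section~3 diagonal matrices replace
Fourier analysis and $L^p$ interpolation. The other two sections are
supplements. Section~4 gives an elementary example in Hilbert space,
whose existence was conjectured in \cite{dav}, and Section~5 removes
Gelfand theory from the proof of the spectral mapping theorem,
\cite[Th.~32]{dav}. No result of \cite{dav} is used.

The statements of Theorems~\ref{lower}, \ref{fragile} and \ref{smt}
are those of Davies, and only the proofs are offered here. We do not
know of an earlier statement of Theorem~\ref{hilbert} other than as
a conjecture. The sources of the ideas are recorded in each section.

\section{Lower Bounds from a Tangent Line}

We adopt the setting of \cite[Section 2]{dav}, in which the
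semigroup law is not required. Let $T_t:\cD\to\cB$, $t\geq 0$, be a
strongly continuous, exponentially bounded family of operators
between two Banach spaces, normalized by
\[
\norm T_0\norm=1,\qquad
\ome_0:=\limsup_{t\to\infty}t^{-1}\log\norm T_t\norm=0 .
\]
Let $\nu$ be the least concave majorant of $\log\norm T_t\norm$ on
$[0,\infty)$, and put $N(t)=\rme^{\nu(t)}$. For $\Re(z)>0$ put
\[
R_zf=\int_0^\infty \rme^{-zs}T_sf\rmd s .
\]
For a semigroup this is the resolvent of the generator.

\begin{theorem}\label{lower}
Let $a>0$ and $b\in\R$, suppose that $c=a\norm R_{a+ib}\norm\geq 1$,
and put $r=a(1-1/c)$. Then for every $t\geq 0$
\[
N(t)\geq\min\{\rme^{rt},c\}.
\]
\end{theorem}

\Proof Suppose that this fails at $t$, so that $t>0$. A tangent
(i.e.\ supporting) line to $\nu$ at $t$ has non-negative slope
because $\ome_0=0$, and is non-negative at $0$ because
$\norm T_0\norm=1$. It is therefore of the form
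$s\mapsto\nu(t)(1-\theta+\theta s/t)$ with $0\leq\theta\leq 1$.
Since $N(t)<c$ and $N(t)<\rme^{rt}$, for all $s>0$ we have
\[
N(s)\leq N(t)^{1-\theta}N(t)^{\theta s/t}
<c^{1-\theta}\rme^{\theta rs}\leq(1-\theta)c+\theta\rme^{rs},
\]
the last step being the arithmetic-geometric mean inequality. But
$a/(a-r)=c$, so we reach the contradiction
\[
c\leq\int_0^\infty a\rme^{-as}N(s)\rmd s<(1-\theta)c+\theta c=c .
\]
\done

The idea of inserting an exponential majorant into the Laplace
integral is that of \cite{dav}. There one introduces the Legendre
transform of $\nu$, bounds it below in a separate lemma, applies the
inversion formula, and is left with a minimization over all
exponents. The proof above avoids these four steps. It also explains
the form of the bound: the functions $c$ and $\rme^{rs}$ have the
same mean, namely $c$, with respect to $a\rme^{-as}\rmd s$.

\section{Failure of Upper Bounds}

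All semigroups are strongly continuous on $[0,\infty)$. We need only
one fact about them here and in Section~4. If $A$ generates $T_t$
and $u$ is a continuously differentiable solution of $u'=Au$, then
\begin{equation}
u(t)=T_tu(0),\label{unique}
\end{equation}
because $s\mapsto T_{t-s}u(s)$ has derivative zero.

\begin{theorem}\label{fragile}
Given $\eps>0$, one can find a closed, densely defined operator $A$
on a reflexive Banach space $\cB$ with the following properties.

\smallskip
\begin{tabular}{ll}
(i)& $\Spec(A)\subseteq i\R$,\\
(ii)& $\norm(\lam I-A)^{-1}\norm\leq(1+\eps)/|\Re(\lam)|$ whenever
$\Re(\lam)\neq 0$,\\
(iii)& $A$ generates no one-parameter semigroup.
\end{tabular}
\end{theorem}

\Proof Let $\cB_n$ be the space of functions $f:\{0,\ldots,n\}\to\C$
with the norm
\[
\norm f\norm=\norm f\norm_\infty+\frac{\eps}{\pi}V(f),\qquad
V(f)=\sum_{j=1}^n|f(j)-f(j-1)| .
\]
The product rule
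$V(gf)\leq\norm g\norm_\infty V(f)+V(g)\norm f\norm_\infty$ gives
$\norm gf\norm\leq\norm g\norm\,\norm f\norm$. Define
$(A_nf)(j)=ijf(j)$. If $\Re(\lam)\neq 0$ then $(\lam I-A_n)^{-1}$ is
multiplication by $g(x)=(\lam-ix)^{-1}$, and
$V(g)\leq\int_\R|g'(x)|\rmd x$. Hence
\begin{equation}
\norm(\lam I-A_n)^{-1}\norm\leq\frac{1}{|\Re(\lam)|}
+\frac{\eps}{\pi}\int_\R\frac{\rmd x}{|\lam-ix|^2}
=\frac{1+\eps}{|\Re(\lam)|}.\label{res}
\end{equation}
However, $\rme^{\pi A_n}$ maps the constant function $1$, which has
norm $1$, to $(-1)^j$, so
\begin{equation}
\norm\rme^{\pi A_n}\norm\geq 1+2n\eps/\pi.\label{growth}
\end{equation}

Let $\cB$ be the $l^2$ direct sum of the $\cB_n$, $n\geq 1$. It is
reflexive, since the dual of an $l^2$ sum is the $l^2$ sum of the
duals and each $\cB_n$ is finite-dimensional. Put
$A(f_n)=(A_nf_n)$ for all $(f_n)\in\cB$ such that
$(A_nf_n)\in\cB$. This domain contains every $\cB_n$, and so is
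dense. By (\ref{res}) the direct sum of the operators
$(\lam I-A_n)^{-1}$ is a bounded inverse of $\lam I-A$. Thus $A$ is
closed and satisfies (i) and (ii). If $A$ generated a semigroup
$T_t$, then by (\ref{unique}) the bounded operator $T_\pi$ would
equal $\rme^{\pi A_n}$ on every $\cB_n$, contradicting
(\ref{growth}).
\done

The proof in \cite{dav} takes $A=i\,{\rm d}^2/{\rm d}x^2$ on
$L^p(\R)$ with $p$ close to $2$. That operator has the merit of
being physically natural, but one needs the Plancherel theorem, the
$L^1$ norm of the Green function, the Riesz-Thorin theorem and the
$L^p$ norms of complex Gaussians. The only calculation above is the
integral in (\ref{res}).

The contrast between the bounded variation of a resolvent and the
large variation of an alternating sequence is an old device in work
on the Kreiss matrix theorem, \cite{MS,STW}. Multiplication
operators on algebras with a norm of this type were used by Shields,
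\cite{shields}; see also \cite{nev}. The closest result to
(\ref{res}) and (\ref{growth}) is that of Kraaijevanger,
\cite{kraai}, who obtained growth linear in the dimension for every
resolvent constant $K\geq 1+\pi$. Our observation is that giving the
variation a small coefficient turns $1+\pi$ into $1+\eps$, so that
no interpolation is needed.

\section{A Hilbert Space Example}

In this section we give a second, independent proof of
Theorem~\ref{fragile}. It is a little longer, but produces a Hilbert
space, as conjectured in \cite[Section~6]{dav}. We fix $0<\alp<1$.

\begin{lemma}\label{weight}
If $a>0$ and $0\neq y\in\R$ then
\[
\int_0^\infty a\rme^{-as}|y-s|^{-\alp}\rmd s\leq
\frac{|y|^{-\alp}}{1-\alp}.
\]
\end{lemma}

\Proof If $y<0$ this follows from $|y-s|\geq|y|$. If $y>0$ we may
rescale $s$ and $a$ so that $y=1$. The range $s\geq 2$ then
contributes at most $\rme^{-2a}$. Putting $s=1\pm u$, the rest is
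$\int_0^1k(u)u^{-\alp}\rmd u$, where $k(u)=2a\rme^{-a}\cosh(au)$ is
increasing. Integrating $(k(u)-k(v))(u^{-\alp}-v^{-\alp})\leq 0$
over the unit square gives Chebyshev's inequality
\[
\int_0^1k(u)u^{-\alp}\rmd u\leq
\int_0^1k(u)\rmd u\int_0^1u^{-\alp}\rmd u
=\frac{1-\rme^{-2a}}{1-\alp}.
\]
The two contributions add up to at most $1/(1-\alp)$.
\done

\begin{theorem}\label{hilbert}
Let $\cH=L^2(\R,|x|^{-\alp}\rmd x)$, and let $Af=f'$ for all locally
absolutely continuous $f\in\cH$ such that $f'\in\cH$. Then $A$ is
closed, densely defined, and has the properties (i)--(iii) of
Theorem~\ref{fragile} with $1+\eps=(1-\alp)^{-1/2}$. Every $\eps>0$
arises in this way.
\end{theorem}

\Proof The weight is locally integrable, so $C_c^\infty(\R)$ is
contained in $\Dom(A)$ and is dense in $\cH$. If $a=\Re(\lam)>0$ and
$f\in\cH$ we put
\[
g(x)=\int_0^\infty\rme^{-\lam s}f(x+s)\rmd s
=\rme^{\lam x}\int_x^\infty\rme^{-\lam y}f(y)\rmd y .
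\]
The integrals converge absolutely for every $x$ by the Schwarz
inequality, so $g$ is locally absolutely continuous and
$g'=\lam g-f$. The Schwarz inequality also gives
\[
a^2|g(x)|^2\leq\int_0^\infty a\rme^{-as}|f(x+s)|^2\rmd s .
\]
Integrating against $|x|^{-\alp}$ and using Lemma~\ref{weight}, we
obtain
\[
a^2\norm g\norm^2\leq\int_\R|f(y)|^2\int_0^\infty
a\rme^{-as}|y-s|^{-\alp}\rmd s\rmd y\leq\frac{\norm f\norm^2}{1-\alp}.
\]
Hence $g\in\Dom(A)$ and $(\lam I-A)g=f$. The operator $\lam I-A$ is
also one-one, because $\rme^{\lam x}\notin\cH$. It therefore has an
inverse of norm at most $(1+\eps)/a$, and $A$ is closed. The unitary
map $f(x)\mapsto f(-x)$ transforms $A$ into $-A$, which deals with
$\Re(\lam)<0$. This proves (i) and (ii).

Suppose that $A$ generates a semigroup $T_t$. If
$f\in C_c^\infty(\R)$ then $u(t)=f(\cdot+t)$ is a continuously
differentiable solution of $u'=Au$ in $\cH$, so $T_1f=f(\cdot+1)$ by
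(\ref{unique}). If $f\neq 0$ has support in $[1,1+h]$ then
\[
\norm T_1f\norm^2=\int_1^{1+h}|f(y)|^2(y-1)^{-\alp}\rmd y
\geq h^{-\alp}\norm f\norm^2 .
\]
Letting $h\to 0$ contradicts the boundedness of $T_1$.
\done

Lemma~\ref{weight} is a form of the familiar fact that $|x|^{-\alp}$
is a Muckenhoupt $A_1$ weight, with a constant which tends to $1$ as
$\alp\to 0$. The example is a continuous, two-sided analogue of the
weighted shift of Berm\'udez, Bonilla, M\"uller and Peris,
\cite[Th.~2.1]{BBMP}, which is also an ingredient of \cite{CTY}.
Power weights were used earlier to construct Hilbert space examples
with larger Kreiss constants, \cite{STW,EZ}.

\section{Spectral Mapping}

We finally turn to \cite[Th.~32]{dav}; for related results see
\cite[Ch.~XVI]{HP} and \cite[Section~7]{BGT}. Let $T_t$ be a
one-parameter semigroup on a Banach space with $\norm T_t\norm\leq M$
for all $t\geq 0$, and suppose that its generator $A$ is unbounded.
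For $f\in L^1(0,\infty)$ and $\Re(z)\leq 0$ put
\[
X_f=\int_0^\infty f(t)T_t\rmd t,\qquad
\hat f(z)=\int_0^\infty f(t)\rme^{zt}\rmd t,
\]
the first integral being a strong one. We use two textbook formulae
for $R=(I-A)^{-1}$, \cite[Cor.~II.1.11, Th.~IV.1.13]{EN}, namely
\begin{eqnarray}
R^{n+1}&=&\frac{1}{n!}\int_0^\infty t^n\rme^{-t}T_t\rmd t,
\label{powers}\\
\Spec(R)&=&\{0\}\cup\{(1-\lam)^{-1}:\lam\in\Spec(A)\}.\label{specR}
\end{eqnarray}
The point $0$ is present because $A$ is unbounded.

\begin{theorem}\label{smt}
For every $f\in L^1(0,\infty)$ the spectrum of $X_f$ equals
\[
S_f:=\{0\}\cup\{\hat f(\lam):\lam\in\Spec(A)\}.
\]
\end{theorem}

\Proof Let $g(t)$ be a polynomial multiplied by $\rme^{-t}$. By
(\ref{powers}) there is a polynomial $p$ with $p(0)=0$ such that
$X_g=p(R)$ and $\hat g(\lam)=p((1-\lam)^{-1})$. Hence
$\Spec(X_g)=p(\Spec(R))=S_g$ by (\ref{specR}). Such functions $g$
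are dense in $L^1(0,\infty)$: if $h\in L^\infty$ annihilates them
all, then its Laplace transform vanishes to infinite order at $1$,
and so $h=0$.

If $X,Y$ are commuting bounded operators, the Hausdorff distance
between their spectra is at most $\norm X-Y\norm$. Indeed, if
$d={\rm dist}(z,\Spec(Y))>\norm X-Y\norm$ then $(X-Y)(zI-Y)^{-1}$
has spectral radius at most $\norm X-Y\norm/d<1$, so $zI-X$ is
invertible; and one may interchange $X$ and $Y$.

Now $X_f$ and $X_g$ commute,
$\norm X_f-X_g\norm\leq M\norm f-g\norm_1$ and
$|\hat f-\hat g|\leq\norm f-g\norm_1$. The Hausdorff distance
between $\Spec(X_f)$ and $S_f$ is therefore at most
$(M+1)\norm f-g\norm_1$ for every $g$, and so is zero. Finally $S_f$
is closed, because $\hat f$, as a uniform limit of functions
$\hat g$, is continuous and vanishes at infinity.
\done

The passage to the limit follows \cite{dav}, where $f$ is
approximated by sums of exponentials. These involve several
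resolvents at once, which are handled through the maximal ideal
space of a maximal abelian algebra. Using the powers of one
resolvent reduces that step to the spectral mapping theorem for
polynomials.

\end{document}
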